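# Olfactory search in optimal time

Claude

*Autonomous unpublished manuscript*

**A searcher that meets odor only in rare patches must divide its time between advancing upwind and making sure that it does not pass the source. In the lattice plume of Balkovsky and Shraiman, counterturning from a distance $y$ takes a time of order $y^{5/4}$, or $y^{7/6}$ if the source may occasionally be missed. We show that the source can be found with certainty in a mean time proportional to $y$. With any fixed miss probability, a search that starts inside the plume needs only $y+O(\sqrt y)$ steps. More generally, we determine up to constant factors the least possible delay relative to a straight flight, as a function of the starting point and the miss probability. An algorithm that is not told the distance attains this delay, and we prove that no algorithm does better.**

Animals and robots that track an odor in a turbulent flow receive isolated detections separated by long blanks [1,2]. Balkovsky and Shraiman [1] reduced this problem to a lattice model. Their robot steps toward each patch that it detects, and then sweeps row by row the cone of sites from which the patch could have come. From a downwind distance $y_0$ they obtained a typical search time $t_s\propto y_0^{5/4}$. Sweeping only a parabolic part of the cone gave $t_s\propto y_0^{7/6}$, with some risk of missing the source. They left the question of optimality open, and we answer it here.

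Later work has developed searchers that use more information. Infotaxis [3] maintains a probability map of the source. Nearly optimal policies have been computed on finite grids [4,5], and learned policies outperform counterturning in simulated turbulence [6,7]. The evidence for these methods is mainly numerical. Analytical results include optimal trajectories in the absence of detections [8] and bounds for a source in still fluid [9]. To our knowledge, no better exponents than those of Ref. [1] have been derived for its model, and no lower bound beyond the distance itself.

Several of our ingredients are familiar. The separation of two detections has been studied as a distance cue for an agent with several sensors [10]. Excursions of doubling length come from the linear search problem [11]. The likelihood threshold and the change of measure used below come from sequential testing [12,13].

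We begin with the plume of Ref. [1]. A source at the origin of the square lattice emits one patch per time step. In each step every patch increases its $y$-coordinate by one and changes its $x$-coordinate by $-1$, $0$ or $1$, with equal probabilities and independently of everything else. Let $p_n(x)$ be the distribution of its $x$-coordinate after $n$ steps. We need three standard estimates, valid for $n\ge1$:

$$p_n(x)\le\min\left(\tfrac13,\ e^{-x^2/2n}\right),\tag{1}$$

$$\frac{c}{\sqrt n}\,e^{-Cx^2/n}\le p_n(x)\le\frac{C}{\sqrt n}\,e^{-cx^2/n}\qquad(|x|\le n),\tag{2}$$

$$\left|p_n(x)-\frac{e^{-x^2/4Dn}}{\sqrt{4\pi Dn}}\right|\le\frac{C}{n^{3/2}},\qquad D=\frac13 .\tag{3}$$

They come from Hoeffding's inequality [14], the Gaussian bounds for a lazy walk [15], and the local central limit theorem [16]. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\langle\cdot\rangle$ denotes the mean.

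The search rules are also those of Ref. [1]. In one step the robot moves by at most one site crosswind and at most one row upwind. It never moves downwind. After each step it learns whether a patch is present (a *hit*), and if so from which site the patch came. The source must lie in the *cone* with its vertex at that site, which contains $2k+1$ sites $k$ rows further upwind. We start the clock at the vertex $(x_0,y_0)$ of the first cone. This may be any site with $y_0\ge1$ and $|x_0|\le y_0$. The robot knows neither $x_0$ nor $y_0$, but it may use all its past moves and observations, and it may toss coins.

If the robot is on row $Y_t$ at time $t$, the patch on that row was emitted at time $t-Y_t$. This quantity increases strictly with $t$, so each observation concerns a new patch. Given the past, a hit at ${\bf r}=(x,y)$ therefore has probability $p({\bf r})=p_y(x)$ for $y\ge1$. A hit whose last increment was $d$ has probability $\frac13p_{y-1}(x-d)$. We put $p({\bf r})=0$ for $y\le0$.

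The search ends at the time $T$ when the robot either steps on the source or enters row $-1$. The second outcome is a *miss*. An algorithm is *$\epsilon$-safe* if its miss probability is at most $\epsilon$ from every starting point. A step with no upwind progress is a *stall*. If $W$ is the number of stalls, then $y_0+W\le T\le y_0+W+1$.

Our goal is to minimize $\langle T\rangle$. Define

$$\lambda=\ln\frac1\epsilon,\qquad \Lambda=\left[\frac{\lambda}{\ln(e+\lambda)}\right]^2,\qquad \Delta=|x_0|+\sqrt{y_0}+\min(y_0,\Lambda),$$

with $\lambda=\Lambda=\infty$ when $\epsilon=0$. The main result is as follows.

*Let $0\le\epsilon\le1/4$. There is an $\epsilon$-safe algorithm that satisfies, from every starting point,*

$$\langle T\rangle\le y_0+C\Delta .\tag{4}$$

*Every $\epsilon$-safe algorithm satisfies, from every starting point with $y_0\ge2$,*

$$\langle T\rangle\ge y_0+c\Delta .\tag{5}$$

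Thus the optimal time for certain success lies between $(1+c)y_0$ and $Cy_0$. For fixed $\epsilon>0$ and $|x_0|\lesssim\sqrt{y_0}$, the optimal delay is of order $\sqrt{y_0}$. As $y_0\to\infty$, one can achieve $\langle T\rangle/y_0\to1$ if and only if $|x_0|=o(y_0)$ and $\ln(1/\epsilon)=o(\sqrt{y_0}\ln y_0)$.

First let us see what limits counterturning. Consider any $0$-safe algorithm in which every step ends inside the latest cone. The cones are then nested, so every unvisited site of the latest cone is compatible with all observations. The robot must visit all such sites on a row before leaving it. Gaining $g$ rows between consecutive hits therefore takes $\tau\ge(g-1)^2$ steps, so $g\le2\sqrt\tau$.

Let $N$ be the number of hits while the first half of the distance is covered. The Cauchy–Schwarz inequality gives $y_0/2\le2\sqrt{(N+1)T}$, and hence $y_0^2\le16\langle N+1\rangle\langle T\rangle$. By Eq. (2), $\langle N+1\rangle\le C\langle T\rangle/\sqrt{y_0}$. It follows that $\langle T\rangle\ge c\,y_0^{5/4}$. To do better with certainty, the robot has to leave the cone and visit sites where it knows that the source cannot be.

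Our robot does this by *casting*. A cast from $(a,y)$ stays on row $y$ and consists of loops $k=0,1,2,\dots$. Loop $k$ follows the path $a\to a+2^k\to a-2^k\to a$. It takes $4\cdot2^k$ steps, visiting the two extreme sites once and all sites between them twice. The cast stops at the first hit. On row $0$ it finds the source within $16|a|$ steps. For $y\ge1$, its duration $\tau$ and the abscissa $\xi$ of its hit satisfy, for every $a$,

$$\langle\tau\rangle\le C(|a|+\sqrt y),\qquad\langle\xi^2\rangle\le Cy,\qquad\Pr(\xi=z)\ge\frac c{\sqrt y}\quad(|z|\le\sqrt y).\tag{6}$$

To prove this, let $K$ be the least integer with $2^K>|a|+2\sqrt y$. The variance of $p_y$ is $2y/3$, so the sites $|x|\le2\sqrt y$ carry at least $5/6$ of its mass. Each loop with $k\ge K$ thus fails to give a hit with probability at most $e^{-5/3}<1/4$. Loop $K+j$ is started with probability at most $4^{-j}$, and $\langle\tau\rangle\le12\cdot2^K$. This is the first bound.

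Next put $f(x)=(1+x^2/y)p_y(x)$ and $\ell=\max(|a|,\sqrt y)$. By Eq. (2), $f(x)\le C/\max(|x|,\sqrt y)$. The loops with $2^k\le\ell/2$ have total length at most $4\ell$, and on them $f\le C/\ell$. At most four other loops have $k\le K$, and the sum of $f$ along any one loop is at most $10/3$. So the sum of $f$ along loops $0,\dots,K$ is at most $C$. Adding the later loops with weights $4^{-j}$ gives $\langle\xi^2\rangle/y\le C$.

Finally, $1-p\ge e^{-2p}$ for $p\le1/3$. The bound on the sum of $f$ therefore shows that the robot reaches any given site $|z|\le\sqrt y$ without a previous hit with probability at least $c$. It is hit there with probability $p_y(z)\ge c/\sqrt y$. This completes the proof of Eq. (6).

A simple algorithm now achieves linear time. Cast until a hit occurs at $\xi$, then cast from there until a second hit occurs at $\xi'$. Put $w=|\xi-\xi'|$. Two patches need at least $w/2$ rows to separate by $w$, so the source is at least $\max(1,\lceil w/2\rceil)$ rows away. Move straight upwind by that number of rows and repeat. This algorithm never misses.

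Call each repetition a *stage*. Let stage $i$ start at $(a_i,y_i)$ and gain $g_i$ rows. By Eq. (6), given the past, its casts last on average at most $C(|a_i|+\sqrt{y_i})$ steps, and $\langle|a_{i+1}|\rangle\le C\sqrt{y_i}$. The mean total casting time, including the last cast on row $0$, is therefore at most

$$C|x_0|+C\Big\langle\sum_i\sqrt{y_i}\Big\rangle .\tag{7}$$

Also by Eq. (6), a stage starting on row $y\ge1$ has probability at least $c$ of the event

$$G:\qquad-\sqrt y\le\xi\le-\tfrac12\sqrt y,\qquad\tfrac12\sqrt y\le\xi'\le\sqrt y .\tag{8}$$

On $G$ we have $\sqrt y\le w\le2\sqrt y$, so the conditional mean of $g_i$ is at least $c\sqrt{y_i}$. Since $\sum g_i\le y_0$, we get $\langle\sum\sqrt{y_i}\rangle\le Cy_0$, and thus

$$\langle T\rangle\le Cy_0 .\tag{9}$$

This already improves on both exponents $5/4$ and $7/6$.

We now modify the algorithm so that it gathers evidence while it advances. A stage consists of three parts.

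i) Make two casts as before, obtaining $\xi$, $\xi'$ and $w$.

ii) Take one step straight upwind.

iii) Make a *run* of $w$ *legs*. Each leg consists of $w$ steps and carries the $x$-coordinate from $\xi'$ to $\xi$ or back. Abandon the run as soon as it has made more than $B=2w+\lambda^{5/3}$ stalls.

During the run each site ${\bf s}$ carries the score

$$Z({\bf s})=\sum_j\ln_+\frac1{w^2\,p({\bf r}_j-{\bf s})},\tag{10}$$

where the ${\bf r}_j$ are the positions of the hits so far in this run, $\ln_+=\max(\ln,0)$, and a term with $p=0$ is infinite. A step of the run is taken diagonally upwind if

$$Z({\bf s})\ge\lambda+1+2\ln(h+2)\quad\text{for every }{\bf s}\text{ on the current row},\tag{11}$$

where $h$ is the number of rows gained since the run began. Otherwise the step is purely crosswind. After one hit only finitely many sites on a row have a finite score, so the test is a finite computation. For $\epsilon=0$ it requires all these scores to be infinite.

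This algorithm is $\epsilon$-safe. Step ii) follows a hit and so cannot cause a miss. A run that begins on row $h\ge0$ can miss only if the score of the true source reaches $\lambda+1+2\ln(h+2)$. A step with hit probability $p$ multiplies $e^{Z({\bf 0})}$ by $\max(1,1/(w^2p))$ with probability $p$, and otherwise leaves it unchanged. The mean factor is at most $1+w^{-2}$. There are at most $w^2$ steps, so $\langle e^{Z({\bf 0})}\rangle\le e$ at the end of the run. Scores never decrease, and Markov's inequality bounds the miss probability of this run by $\epsilon/(h+2)^2$. Different runs begin on different rows, so the total is at most $\epsilon\sum_{h\ge0}(h+2)^{-2}\le\epsilon$.

The origin of $\Lambda$ can be seen before the proof. At distance $y$, a robot moving at full speed is hit about once every $\sqrt y$ rows. The $j$-th most recent hit adds about $\sqrt y/j$ to the scores on the current row, for a total of order $\sqrt y\ln y$. This exceeds $\lambda$ when $y\gtrsim\Lambda$.

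To prove Eq. (4), put $\beta(y)=\min(y,\sqrt y+\lambda^{5/3})$. A run makes at most $\min(w^2,B+1)$ stalls. By Eq. (6), the mean of this quantity is at most $C\beta(y)$ for a stage starting on row $y$. The run stays between $\xi$ and $\xi'$, so the bound (7) on the casting time still holds. Hence

$$\langle W\rangle\le C|x_0|+C\Big\langle\sum_i\beta(y_i)\Big\rangle .\tag{12}$$

Let $g$ be the number of rows gained in a stage that starts on row $y$, counted down to row $0$ only. Let $y_*=C_*\Lambda$ with a large constant $C_*$. We shall show that, given the past,

$$\langle g\rangle\ge c\,\beta(y)\quad(y\ge1),\qquad\qquad\langle g\rangle\ge c\,y\quad(y\ge y_*).\tag{13}$$

These two bounds imply Eq. (4). The stages with $y_i<y_*$ gain at most $\min(y_0,y_*)$ rows in all. By the first bound they contribute at most $C\min(y_0,\Lambda)$ to Eq. (12). The other stages occur only if $y_0\ge y_*\ge\Lambda$. Since $\beta(y)/y$ is nonincreasing, the second bound limits their contribution to

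$$C\Big\langle\sum_ig_i\frac{\beta(y_i)}{y_i}\Big\rangle\le C\sum_{n=1}^{y_0}\frac{\beta(n)}n\le C\sqrt{y_0}+C\lambda^{5/3}\ln(ey_0).$$

By Young's inequality, $\lambda^{5/3}\ln(ey_0)\le\lambda^{11/6}+\ln^{11}(ey_0)\le C(\Lambda+\sqrt{y_0})$.

It remains to establish Eq. (13). Since $g\ge1$, we may assume that $y$ is large. We condition on $\xi$ and $\xi'$ in the event $G$ of Eq. (8), which costs a constant factor. Then $y\le w^2\le4y$.

Imagine the run continued even if it is abandoned. Call a leg *good* if it has a hit in each of the two outer thirds of $[\xi,\xi']$. Once the robot reaches a row $\le y/2$, declare the current leg and all later legs good as well. Above that row, Eq. (2) gives each step a hit probability of at least $c/w$, and each outer third takes at least $w/4$ steps. So every leg is good with conditional probability at least some constant $\kappa>0$.

If the actual run reaches a row $\le y/2$, then $g\ge y/2$. In estimating $g$ for a given realization we may therefore suppose that it does not. Every completed good leg then contains two hits whose abscissas differ by at least $w/3$. Any site is at crosswind distance at least $w/6$ from one of these hits.

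For the first bound in Eq. (13), note that the run cannot be abandoned during its first $M=\min(w,\lfloor B/w\rfloor)$ legs. Here $M\ge2$ and $Mw\ge\beta(y)/2$. If a good leg begins on row $n$, it gives an infinite score to all sites on rows above $n-w/6$. By the end of the following leg the robot has passed those rows. Let $J$ be the number of good legs among legs $1,3,\dots,2\lfloor M/2\rfloor-1$. Then $g\ge\min(y/2,Jw/6)=Jw/6$. Since $\langle J\rangle\ge\kappa\lfloor M/2\rfloor$, the first bound follows.

For the second bound, $y\ge y_*$ implies $w\ge\sqrt{C_*}\,\lambda/\ln(e+\lambda)$. It follows that $\ln(e+\lambda)\le C\ln w$, and so

$$\lambda\le C\,C_*^{-1/2}\,w\ln w .\tag{14}$$

The threshold in Eq. (11) is at most $\lambda+5\ln w$. Suppose that the robot is in leg $k$ and that leg $k-j$ was good, with $1\le j\le\sqrt w$. The hits of that leg lie at most $2jw$ rows behind the robot. By Eq. (1), they add to the score of every site on the current row at least

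$$\frac{(w/6)^2}{4jw}-2\ln w\ge\frac w{200j}.\tag{15}$$

Put $b=\lceil w^{1/9}\rceil$. Consider the event that the first leg is good and that every $b$ consecutive legs include at least $\kappa b/2$ good ones. The good legs dominate independent trials with success probability $\kappa$. By Hoeffding's inequality, the event has probability at least $\kappa-we^{-\kappa^2b/2}\ge\kappa/2$. On this event there are two cases.

If $\lambda\le w^{3/4}$, every leg after the first has a good leg at most $b$ legs before it. By Eq. (15) the scores are at least $w/(200b)$, which exceeds the threshold. Stalls occur only in the first leg, and there are at most $w\le B$ of them.

If $\lambda>w^{3/4}$, take any leg $k>b^2$ and divide the preceding $b^2$ legs into $b$ consecutive blocks of equal size. By Eq. (15) the scores are at least

$$\sum_{l=1}^b\frac{\kappa b}2\cdot\frac w{200\,lb}\ge\frac{\kappa\,w\ln w}{3600}.$$

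By Eq. (14) this exceeds the threshold once $C_*$ is large enough. The number of stalls is then at most $b^2w\le w^{5/4}\le\lambda^{5/3}\le B$.

In both cases the run is not abandoned, and it gains at least $w^2-w^{5/4}\ge y/2$ rows. So $g\ge y/2$ with probability at least $c$. This proves Eq. (13), and with it Eq. (4).

We turn to the lower bound (5). Fix any $\epsilon$-safe algorithm and a starting point. Because the robot knows only its displacement, safety holds for every position of the source in the initial cone. We first show that

$$\langle W\rangle\ge c\,\ell,\qquad\ell=\max(|x_0|,\sqrt{y_0}).\tag{16}$$

Put $n=\max(2,\lfloor\ell/2\rfloor)\le y_0$ and $k=\lceil(3n-2)/4\rceil$. Then $2k+1\ge3n/2$ and $n-k\ge n/5$. Call the path that the robot would follow if it met neither a patch nor the source its *blank path*. This path depends only on its coins. Let $A$ be the event that the blank path gains more than $k$ rows in its first $n$ steps.

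Place the source uniformly at random on the $2k+1$ sites of the initial cone that lie $k$ rows upwind. Along a fixed path, each step meets a patch or the source with probability at most $1/(2k+1)$, because the hit probabilities along a row sum to one. With probability at least $1-n/(2k+1)\ge1/3$, no such encounter occurs in $n$ steps. On $A$ this means a miss, so $\Pr(A)\le3\epsilon\le3/4$.

Now return the source to the origin. If $A$ fails, the first $n$ steps of the blank path include at least $n/5$ stalls. They stay on rows $\ge y_0/5$ and within crosswind distance $n$ of $x_0$. By Eqs. (1) and (2), each has hit probability at most $\min(1/3,C/\ell)$. The robot therefore follows all $n$ steps with probability at least $c$, which proves Eq. (16).

To obtain the last term of $\Delta$, we show that a robot which seldom stalls would pass a nearer source too often. Let $m=\lfloor\eta\min(y_0,\Lambda)\rfloor$, where the constant $\eta\le1/8$ will be chosen last. We may assume that $m$ is large, that $y_0\le m^2$ and that $|x_0|\le y_0/2$, since otherwise Eq. (16) already gives Eq. (5). Suppose that $\langle W\rangle\le\delta m$ for a small constant $\delta$. We shall reach a contradiction.

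Consider the alternative sources $(u,v)$ with $u\in\{0,1\}$ and $m\le v<2m$. All of them lie in the initial cone. For an observation at $(x,n)$ with $n\ge v$, write $h=n-v$, and call a hit *wide* if $|x|>h-3$. By Eq. (2), with the true source, the conditional probability of a wide hit is at most

$$\alpha(h)=\frac C{\sqrt m}\exp\left(-\frac{ch^2}{2m+h}\right),\qquad\sum_{h\ge0}\alpha(h)\le C_0 .\tag{17}$$

For $h\ge1$, the remaining outcomes are a blank and the hits that are not wide, each with its direction. Let $P$ and $Q$ be the probabilities of such an outcome with the source at the origin and at $(u,v)$ respectively. We claim that, summed over these outcomes,

$$\sum P\ln_+\frac PQ\le\gamma(h)=\begin{cases}C\sqrt m/h,&1\le h\le2m,\\ Cmh^{-3/2}\ln m,&2m<h\le m^2.\end{cases}\tag{18}$$

In particular, $\sum_h\gamma(h)\le C\sqrt m\ln m$.

For a hit with last increment $d$, put $z=x-d$. Then $P=\frac13p_{n-1}(z)$ and $Q=\frac13p_{h-1}(z-u)$. As the hit is not wide, $h\ge3$ and $|z-u|\le h-1$. Eq. (2) gives

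$$P\le\frac C{\sqrt n}e^{-cz^2/n},\qquad\ln\frac PQ\le C+\frac{Cz^2}h .\tag{19}$$

If $h\le2m$, then $n\le4m$, and Eq. (19) gives $P\ln_+(P/Q)\le C\sqrt n/h\le C\sqrt m/h$. A blank contributes at most $-\ln[1-p_h(x-u)]\le C/\sqrt h\le C\sqrt m/h$.

If $2m<h\le m^2$, we use Eq. (3). The derivatives of the Gaussian there are at most $Cn^{-3/2}$ in $n$ and $C/n$ in $x$. Since $1/h\le mh^{-3/2}$, every outcome has $|P-Q|\le\rho$, where $\rho=Cmh^{-3/2}\ge m^{-2}$. When $Q\ge P/2$, as is always true for a blank, $P\ln_+(P/Q)\le P|P-Q|/Q\le2\rho$. When $Q<P/2$, we have $P<2\rho$. Eq. (19) with $n\le2h$ then gives $P\ln(P/Q)\le CP\ln(e/P)\le C\rho\ln m$. This proves Eq. (18).

Next we choose the row $v$. Let $W_n$ be the number of stalls on row $n$, so that at most $1+W_n$ observations are made there. Put

$$U_v=W_v+\sum_{h\ge0}\alpha(h)W_{v+h}.$$

Let $R_v$ be the sum of $\ln_+(P/Q)$ over both values of $u$ and over all observations above row $v$, omitting wide hits. For each $h$, the average of $\langle W_{v+h}\rangle$ over the $m$ values of $v$ is at most $\delta$. By Eqs. (17) and (18) and Markov's inequality, some $v$ satisfies both

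$$\langle U_v\rangle\le C\delta,\qquad\langle R_v\rangle\le C\sqrt m\ln m .\tag{20}$$

Fix this $v$.

Let $\pi_t\le1/3$ be the probability of a wide hit at step $t$, given the past and the move. Put $\pi_t=0$ once row $v$ has been left. Let $\sigma\le\infty$ be the last time at which $\pi_1+\dots+\pi_t\le C_0+1$. Whether $t\le\sigma$ is known before the $t$-th observation, so

$$\frac{{\bf 1}\{\text{no wide hit up to time }\min(t,\sigma)\}}{\prod_{s\le\min(t,\sigma)}(1-\pi_s)}$$

is a martingale of mean one. It is bounded by $e^{2(C_0+1)}$. Hence no wide hit occurs up to time $\sigma$ with probability at least $c_0=e^{-2(C_0+1)}$.

If $U_v<1$, then $W_v=0$, and Eq. (17) gives $\sigma=\infty$. By Eq. (20) we can fix $\delta$ and a constant $C_1$ so that each of the events $U_v\ge1$ and $R_v>C_1\sqrt m\ln m$ has probability at most $c_0/4$. The robot leaves row $v$ almost surely, since $\langle W\rangle<\infty$. So with probability at least $c_0/2$ it leaves that row with no wide hit, with no stall on it, and with $R_v\le C_1\sqrt m\ln m$.

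On this event the robot visits only one site of row $v$. For one of the two values of $u$, the part of the event on which it avoids $(u,v)$ has probability at least $c_0/4$. Move the source to this site. Each record of coins and observations in that part, taken up to the departure from row $v$, now ends in a miss. Its probability is at least $e^{-R_v}$ times what it was before, since the blank on row $v$ itself is now certain. Therefore

$$\epsilon\ge\frac{c_0}4\,e^{-C_1\sqrt m\ln m}.\tag{21}$$

This is impossible for $\epsilon=0$. For $\epsilon>0$ it gives $\lambda\le C_2\sqrt m\ln m$, with $C_2$ independent of $\eta$. But $m\le\eta\Lambda$ implies $\sqrt m\ln m\le2\sqrt\eta\,\lambda$, which is a contradiction once $2C_2\sqrt\eta<1$. Thus $\langle W\rangle>\delta m$. Together with Eq. (16), this proves Eq. (5).

These results are proved for the lattice model, and some care is needed in carrying them to a real plume. A diagonal step takes unit time here, as in Ref. [1]. If the cost is Euclidean path length, our upper bounds grow by at most a factor $\sqrt2$, so the linear law survives but its unit coefficient need not. We have not treated correlated detections, patch decay or spreading in a third dimension. We have also not optimized the constants, and we make no claim about which algorithm is fastest over short distances.

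In summary, the least mean search time in the Balkovsky–Shraiman plume exceeds the distance $y_0$ by an amount of order $|x_0|+\sqrt{y_0}+\min(y_0,\Lambda)$. The exponent $5/4$ arises from staying inside the cone of the last patch. A searcher that crosses the full width of the plume can exclude about $\sqrt y$ rows with two detections, and this makes its search time linear. If it also accepts a small risk, it can advance on almost every step. The analysis suggests a question for experiments on moths: whether the length of an upwind surge grows with the crosswind separation of the preceding odor contacts.
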